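\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\I}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{Beyond all orders in the Cardy-like limit\\ of the SCI of 4d $\mathcal N=1$ gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponentially small corrections to the Cardy-like limit of the superconformal index of $\mathcal N=1$ gauge theories, for any semisimple gauge algebra and two angular chemical potentials $\sigma,\tau$. They are given by the index itself: up to the known anomaly factor, the index is the product of its own low-temperature expansions at two modular images of $(\sigma,\tau)$. We prove this with relative error $e^{-\gamma/|\tau|^2}$ whenever the central holonomies maximize the leading potential. This condition holds for vector-like theories with R-charges below one and for abelian orbifolds of $\mathbb C^3$. At $\sigma=\tau$ the series of corrections converges. We evaluate its first term for SQCD and for $\mathcal N=4$ SYM with any simple gauge group.
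\end{abstract}

\section{Introduction and results}

The entropy of supersymmetric black holes in AdS$_5$ is encoded in the superconformal index (SCI) \cite{KMMR,Rom} of the dual field theory. It becomes visible at complex chemical potentials, where the index reproduces the entropy function of \cite{HHZ}, as shown in \cite{CCMM1,CKKN,BM}. At finite rank the natural regime is the Cardy-like limit, in which the angular chemical potentials $\sigma$ and $\tau$ tend to zero.

The divergent terms of $\log\I$ in this limit were found for $\mathcal N=1$ theories in \cite{KKS,CCMM2}, following \cite{CKKN,Honda,Ard}. The finite term was obtained in \cite{GHLP} for $\mathcal N=4$ SYM and toric quivers. Amariti, Fazzi and Segati \cite{AFS} proposed it for all ABCD gauge algebras at $\sigma=\tau$. Cassani and Komargodski \cite{CK} and Arabi Ardehali and Murthy \cite{AM} then gave the whole perturbative series, which stops at order $\tau$; see also \cite{AH,OT}. These results leave an exponentially small error undetermined. It is remarked in \cite{CK} that in two dimensions the analogous term is fixed by the lightest operator, and its origin in four dimensions is left as a question.

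What is known about this error comes from the Bethe Ansatz. For $SU(N)$ $\mathcal N=4$ SYM at $\sigma=\tau$, the non-perturbative terms in the contribution of the basic solution were studied in \cite{ABMM} and evaluated below order $N$ by Mamroud \cite{Mam}. They describe the index if the other solutions are negligible. Mamroud noticed that they resemble the graviton index at modular-transformed fugacities, and asked why. For general gauge theories at $\sigma=\tau$, Eghrari, Fazzi and Krawczyk \cite{EFK} recently constructed an exact Bethe solution whose contribution matches the perturbative series up to non-perturbative terms. Its dominance is assumed there.

In this paper we compute all the corrections of order $e^{-\mathrm{const}/|\tau|}$ directly from the matrix integral. Let $\I_\eta$ be the index on the sheet $\eta=\pm1$. The result is
\begin{equation}\label{intro}
\I_\eta(\sigma,\tau)\;\simeq\;|Z_0|\,e^{\cP(\sigma,\tau)}\;
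\I_{-\eta}\Big(\frac{\eta\sigma}{\tau},-\frac1\tau\Big)\,
\I_{-\eta}\Big(\frac{\eta\tau}{\sigma},-\frac1\sigma\Big).
\end{equation}
Here $|Z_0|e^{\cP}$ is the known perturbative answer, and the last two factors are expanded in $e^{-2\pi i/\tau}$ and $e^{-2\pi i/\sigma}$. The precise statement is the theorem of section \ref{sec:main}. Its main features are the following.
\begin{itemize}
\item The high-temperature corrections are fixed by the low-lying BPS spectrum, as in two dimensions.
\item The relative error is $O(e^{-\gamma/|\tau|^2})$, which is smaller than every term of the expansion.
\item At $\sigma=\tau$ each factor in \eqref{intro} has poles. They cancel in the product, and the resulting series converges.
\item Any semisimple gauge algebra is allowed, and no Bethe Ansatz formula is used. The dominance of the central holonomies is an explicit inequality, which we verify in two classes of theories. For other theories it is a hypothesis.
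\end{itemize}

For a theory of chiral multiplets alone, \eqref{intro} is the three-term relation of Felder and Varchenko \cite{FV,Nar}, whose link with anomalies was found in \cite{SV}. Gadde \cite{Gadde} proposed a gauge theory version for the normalized contribution of each Higgs vacuum, and this was developed in \cite{GJLLL,JLLL}. Formula \eqref{intro} concerns instead the complete index. The new step is the treatment of the gauge integral. The Chern--Simons (CS) integral found in \cite{GHLP,AFS} factorizes in the presence of Wilson loops. By Macdonald's identity \cite{Mac,Kos}, each factor then supplies the part of the vector multiplet needed to rebuild a four-dimensional index. Related three-dimensional ideas are holomorphic blocks \cite{BDP}, the factorization of Wilson loops at special levels \cite{CLPZ}, and the line defect half-indices of \cite{OS}.

In section \ref{sec:review} we define the index and its low-temperature coefficients. In section \ref{sec:main} we state and prove the general formula. Sections \ref{sec:N1} and \ref{sec:N4} treat $\mathcal N=1$ and $\mathcal N=4$ examples, and section \ref{sec:open} lists open questions.

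\section{The superconformal index and its low-temperature expansion}
\label{sec:review}

Let $G$ be compact, simply connected and semisimple, of rank $\ell$ and dimension $d$. It has $n_+$ positive roots, Weyl group $W$ and Weyl vector $\delta$. We write elements of the maximal torus as $g=e^{2\pi iu}$ with $u\in T=\mathfrak h/Q^\vee$, and normalize $du$ so that $T$ has unit volume. The Killing form is $K(u)=|u|^2=\sum_\alpha\alpha(u)^2$, and $\langle\cdot,\cdot\rangle$ is the dual form on $\mathfrak h^*$. We set $A_\nu(u)=\sum_{w\in W}\sgn(w)e^{2\pi i(w\nu)(u)}$, so that the irreducible characters are $\chi_\lambda=A_{\lambda+\delta}/A_\delta$.

The chiral multiplet $I$ lies in a representation $\mathcal R_I$ with weights $\rho$ and character $\chi_I$. It has a real trial R-charge $0<r_I<2$, which plays the role of $\hat\Delta_I$ in \cite{AFS}. We require the gauge and R-symmetry anomalies to vanish:
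\begin{equation}\label{anom}
\sum_{I,\rho}\rho(u)^3=0,\qquad K(u)+\sum_{I,\rho}(r_I-1)\rho(u)^2=0 .
\end{equation}
By semisimplicity the weights of each $\mathcal R_I$ also sum to zero. As usual $\Tr R^k=d+\sum_I\dim\mathcal R_I\,(r_I-1)^k$. The second condition forces every simple factor to act on the matter. The kernel of this action is therefore a finite central subgroup,
\begin{equation}
Z_0=\{u\in T:\ \rho(u)\in\Z\ \text{for all matter weights }\rho\}.
\end{equation}

Let $p=e^{2\pi i\sigma}$ and $q=e^{2\pi i\tau}$ with $\Im\sigma,\Im\tau>0$. For $0<\Im z<\Im(\sigma+\tau)$ the elliptic Gamma function is given by
\begin{equation}\label{gamma}
\log\tilde\Gamma(z)=\sum_{n\in\Z\setminus0}\frac{e^{2\pi inz}}{n(1-p^n)(1-q^n)} .
\end{equation}
Put $D(g;p)=\prod_{n\ge1}\det(1-p^n\Ad g)$ and $\Delta_I=\frac12r_I(\sigma+\tau-\eta)$. The index on the sheet $\eta=\pm1$ is the Haar integral
\begin{equation}\label{index}
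\I_\eta(\sigma,\tau)=\int_Gdg\,D(g;p)\,F^\eta(g;\sigma,\tau),\qquad
F^\eta=D(g;q)\prod_{I,\rho}\tilde\Gamma(\rho(u)+\Delta_I).
\end{equation}
With $y_I=e^{2\pi i\Delta_I}$ we have
\begin{equation}\label{logF}
\log F^\eta=\sum_{n\ge1}\frac1n\Bigg[-\frac{q^n\chi_{\rm adj}(g^n)}{1-q^n}
+\sum_I\frac{y_I^n\chi_I(g^n)-(pq/y_I)^n\chi_I(g^{-n})}{(1-p^n)(1-q^n)}\Bigg].
\end{equation}

Let $\cS$ be the set of finite sums of the numbers $r_I/2$ and $1-r_I/2$, including $0$. Its counting function grows polynomially. We call its least positive element $s_*$. Expanding \eqref{logF} in $q^s=e^{2\pi is\tau}$ at fixed $\sigma$ gives
\begin{equation}\label{Fs}
F^\eta=\sum_{s\in\cS}F^\eta_s(g;\sigma)\,q^s,\qquad
\I_\eta(\sigma,\tau)=\sum_{s\in\cS}\cC^\eta_s(\sigma)\,q^s,\qquad \cC_0^\eta=1 .
\end{equation}
Each $F_s^\eta$ is a finite combination of characters $\chi_\lambda$ with $|\lambda|=O(s)$. Its coefficients are meromorphic in $\sigma\in\mathbb C$, with denominators built from $1-p^n$ for $n\le s/s_*$.

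\paragraph{Continuation of the coefficients.}
Let $\Lambda_w$ be the weight lattice, and let $\Lambda$ be the image of $Q^\vee$ under the bilinear form $K/2$. It is spanned by the vectors $\alpha/\langle\alpha,\alpha\rangle$, lies in the root lattice, and satisfies
\begin{equation}\label{dual}
\Lambda=\{\nu:\ 2\langle\nu,\Lambda_w\rangle\subset\Z\}.
\end{equation}
The group $W\ltimes\Lambda$ is generated by the reflections in the hyperplanes $2\langle\alpha,\nu\rangle\in\Z$. For each simple factor, its open fundamental alcove consists of the strictly dominant $\nu$ with $\nu(\theta^\vee)<h^\vee$, where $\theta$ is the highest root. Since $\delta(\theta^\vee)=h^\vee-1$, the only weight in this alcove is $\delta$.

Hence a weight $\nu$ is of one of two kinds. Either it is fixed by an affine reflection, and we put $\epsilon(\nu)=0$. Or it lies in $w\delta+\Lambda$ for a unique $w\in W$, and we put $\epsilon(\nu)=\sgn(w)$. Macdonald's identity \cite{Mac}, in the form given by Kostant \cite{Kos}, reads
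\begin{equation}\label{macd}
D(g;p)=\sum_{\lambda\ \text{dominant}}\epsilon(\lambda+\delta)\,p^{\langle\lambda,\lambda+2\delta\rangle}\chi_\lambda(g).
\end{equation}
For every $\sigma\in\mathbb C$ define a linear functional on finite combinations of characters by
\begin{equation}\label{Ldef}
\mathcal L_\sigma(\chi_\lambda)=\epsilon(\lambda+\delta)\,e^{2\pi i\sigma\langle\lambda,\lambda+2\delta\rangle}.
\end{equation}
Since $D(g^{-1};p)=D(g;p)$, we have $\mathcal L_\sigma(f)=\int_Gdg\,D(g;p)f(g)$ when $\Im\sigma>0$. Therefore
\begin{equation}\label{Cs}
\cC^\eta_s(\sigma)=\mathcal L_\sigma\big(F_s^\eta(\,\cdot\,;\sigma)\big).
\end{equation}
This continues $\cC_s^\eta$ meromorphically to $\mathbb C$, with poles only at rational $\sigma$. The continuation is unique, so it depends only on the index and not on the Lagrangian.

\section{Expansion of the index: the non-perturbative formula}
\label{sec:main}

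We take the limit
\begin{equation}\label{limit}
\sigma=\beta\omega_1,\quad\tau=\beta\omega_2,\quad\beta\to0^+,\qquad
\Im\omega_{1,2}>0,\quad\eta\Re\frac{i}{\omega_1\omega_2}>0,
\end{equation}
with $\omega_{1,2}$ fixed. This is the region where the black hole saddle is a local maximum \cite{CCMM2}. We call $b=\sigma/\tau$ \emph{admissible} if there is a constant $C$ such that, for all $n\geq1$, each of $|1-e^{2\pi inb}|$ and $|1-e^{2\pi in/b}|$ is zero or at least $e^{-Cn}$. Every non-real $b$, every rational $b$ and almost every real $b$ is admissible.

Let $\bar B_3(x)=B_3(\{x\})$ be the periodic Bernoulli polynomial, with $B_3(x)=x^3-\frac32x^2+\frac12x$. The dominance condition is
\begin{equation}\label{dom}
V(u)\equiv\sum_{I,\rho}\bar B_3\Big(\rho(u)+\frac{r_I}2\Big)<V(0)\qquad\text{for all }u\in T\setminus Z_0 .
\end{equation}
The perturbative exponent of \cite{CK} is
\begin{equation}\label{P}
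\cP=-\frac{\pi i}{24\,\sigma\tau}\Big[\Omega^3\Tr R^3-\Omega\,(\sigma^2+\tau^2+1)\Tr R\Big],\qquad\Omega=\sigma+\tau-\eta .
\end{equation}

We order the corrections by size. Put $m_\sigma=2\pi\Im(-1/\omega_1)$ and $m_\tau=2\pi\Im(-1/\omega_2)$, which are positive. The \emph{level} of a pair $(s,s')\in\cS^2$ is $\xi=m_\tau s+m_\sigma s'$, so that $|e^{-2\pi i(s/\tau+s'/\sigma)}|=e^{-\xi/\beta}$. For each level define the finite sum
\begin{equation}\label{T}
T_\xi=\sum_{m_\tau s+m_\sigma s'=\xi}
\cC_s^{-\eta}\Big(\frac{\eta\sigma}\tau\Big)\,
\cC_{s'}^{-\eta}\Big(\frac{\eta\tau}\sigma\Big)\,e^{-2\pi i(s/\tau+s'/\sigma)},\qquad T_0=1 .
\end{equation}
For rational $b$, $T_\xi$ means the limit of this sum as $\sigma\to b\tau$ with the set of pairs held fixed. We show below that the limit exists.

\begin{theorem}
Assume \eqref{anom} and \eqref{dom}, and take the limit \eqref{limit} with admissible $b$. There are $\kappa,\gamma>0$ such that
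\begin{equation}\label{main}
\boxed{\;\I_\eta(\sigma,\tau)=|Z_0|\,e^{\cP}\Bigg[\sum_{\xi\le\kappa/\beta}T_\xi+O\big(e^{-\gamma/\beta^2}\big)\Bigg].\;}
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] For fixed $\xi_0>0$ the bracket equals $\sum_{\xi<\xi_0}T_\xi+O(\beta^{-k}e^{-\xi_0/\beta})$ for some $k$. One can take $k=0$ if $b\notin\Q$.
\item[(b)] If $b$ is real, $\sum_\xi T_\xi$ converges absolutely for small $\beta$, and the cutoff in \eqref{main} can be removed.
\item[(c)] If $\Im(\eta b)>0$, the sum in \eqref{main} can be replaced by
\[
\I_{-\eta}\Big(\frac{\eta\sigma}\tau,-\frac1\tau\Big)\sum_{m_\sigma s'\le\kappa/\beta}\cC^{-\eta}_{s'}\Big(\frac{\eta\tau}\sigma\Big)e^{-2\pi is'/\sigma},
\]
where the first factor is the convergent integral \eqref{index}. For $\Im(\eta b)<0$, exchange $\sigma$ and $\tau$.
\end{enumerate}
Without \eqref{dom}, the same statements hold for the part of the holonomy integral coming from a small fixed neighborhood of $Z_0$.
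\end{theorem}

At $\sigma=\tau$, using $\Tr R=16(a-c)$ and $\Tr R^3=\frac{16}9(5a-3c)$, the exponent becomes
\begin{equation}
\cP=\frac{4\pi i(\eta-6\tau+12\eta\tau^2-8\tau^3)(3c-2a)}{27\tau^2}+\frac{8\pi i(2-5\eta\tau+2\tau^2)(c-a)}{6\tau}.
\end{equation}
The term $T_0$ therefore gives the formula of \cite{AFS}, with $\Gamma_Z=|Z_0|$ as in \cite{CK,EFK}.

\subsection{Derivation}

Complex conjugation gives $\I_{+}(\sigma,\tau)=\overline{\I_{-}(-\bar\sigma,-\bar\tau)}$ and $\cC_s^{+}(\sigma)=\overline{\cC_s^{-}(-\bar\sigma)}$, and it exchanges the two cases of the theorem. We therefore set $\eta=-1$, so that $\Omega=\sigma+\tau+1$ and $\Re(i\sigma\tau)>0$. Write
\[
(\sigma',\tau',g')=\Big(-\frac\sigma\tau,\,-\frac1\tau,\,e^{-2\pi iu/\tau}\Big),\qquad
(\sigma'',\tau'',g'')=\Big(-\frac\tau\sigma,\,-\frac1\sigma,\,e^{-2\pi iu/\sigma}\Big),
\]
with nomes $p',q'$ and $p'',q''$. The positive constants $C$ and $\gamma$ are independent of $\beta,u,\xi$ and may change from line to line. By Weyl's integration formula,
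\[
\I_-=\int_T\mathcal Z(u)\,du,\qquad \mathcal Z(u)=\frac1{|W|}A_\delta(u)A_\delta(-u)\,D(g;p)\,F^-(g;\sigma,\tau).
\]
The function $\mathcal Z$ is invariant under translations by $Z_0$.

\paragraph{Matter fields.}
We need the three-term relation \cite{FV,Nar} in a form valid for real $b$ too. Let $z=x+\vartheta(\sigma+\tau)$ with $0<x,\vartheta<1$, and consider
\[
\varphi(t)=\frac{e^{2\pi izt}}{t\,(1-e^{2\pi i\sigma t})(1-e^{2\pi i\tau t})(1-e^{2\pi it})}.
\]
Integrate $\varphi$ around the rectangle $|\Re t|\le X$, $|\Im t|\le Y$. Take $X$ half-integer, and keep the horizontal sides a fixed distance from the poles. On the contour,
\[
|\varphi(t)|\le\text{const}\cdot|t|^{-1}\exp\Big(-2\pi\min(\vartheta,1-\vartheta)\big(|\Im\sigma t|+|\Im\tau t|\big)-2\pi\min(x,1-x)|\Im t|\Big).
\]
Letting $X\to\infty$ and then $Y\to\infty$ shows that the residues sum to zero. By \eqref{gamma}, those at $t\in\Z\setminus0$ add up to $-\log\tilde\Gamma(z)/2\pi i$. Evaluating the residue at $t=0$, we obtain
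\begin{equation}\label{three}
\log\tilde\Gamma(z)=-\frac{\pi i}{3\sigma\tau}\Big[\big(z-\tfrac\Omega2\big)^3-\tfrac14(\sigma^2+\tau^2+1)\big(z-\tfrac\Omega2\big)\Big]+2\pi i\sum_{\Im t\ne0}\Res\varphi ,
\end{equation}
where the poles are summed in order of increasing $|\Im t|$. For $b\notin\Q$ they are simple, and with $y'=e^{-2\pi iz/\tau}$,
\begin{equation}\label{res}
2\pi i\Big(\Res_{t=-n/\tau}+\Res_{t=n/\tau}\Big)\varphi=\frac1n\,\frac{y'^n-(p'q'/y')^n}{(1-p'^n)(1-q'^n)} .
\end{equation}
The poles at $t=\mp n/\sigma$ give the same expression with double primes.

Now let $u$ lie in the central chamber, where $0<\rho(u)+r_I/2<1$ for all weights, and put $z=\rho(u)+\Delta_I$. Summing \eqref{three} over the matter and using \eqref{anom} gives
\begin{equation}\label{matter}
\sum_{I,\rho}\log\tilde\Gamma(\rho(u)+\Delta_I)=\cP_\chi+\frac{\pi i\,\Omega K(u)}{2\sigma\tau}+H_\chi(u).
\end{equation}
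Here $\cP_\chi$ is the matter part of \eqref{P}, and $H_\chi$ is the sum of the non-real residues. Since $-\Delta_I/\tau=\frac12r_I(\sigma'+\tau'-1)$, the terms \eqref{res} are exactly the matter terms of $\log F^+(g';\sigma',\tau')$.

\paragraph{Gauge fields.}
The function $\mathcal D(u;\tau)=q^{d/24}A_\delta(u)D(e^{2\pi iu};q)$ equals $\eta_D(\tau)^{\ell-n_+}\prod_{\alpha>0}i\theta_1(\alpha(u);\tau)$, where $\eta_D$ is Dedekind's function. The modular transformations of $\eta_D$ and $\theta_1$ give
\[
\mathcal D(u;\tau)=i^{n_+}(-i\tau)^{-\ell/2}e^{-\pi iK(u)/2\tau}\,\mathcal D(u/\tau;-1/\tau).
\]
The vector multiplet contributes $|W|^{-1}(pq)^{-d/24}\mathcal D(u;\sigma)\mathcal D(-u;\tau)$ to $\mathcal Z$. Combining this with \eqref{matter}, in the central chamber we find
\begin{equation}\label{Zloc}
\mathcal Z(u)=\frac{e^{\cP_\chi-\frac{\pi id}{12}(\sigma+\tau+1/\sigma+1/\tau)}}{|W|(-i\sigma)^{\ell/2}(-i\tau)^{\ell/2}}\;
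e^{\frac{\pi iK(u)}{2\sigma\tau}}A_\delta(-u/\tau)A_\delta(-u/\sigma)\,e^{H(u)},
\end{equation}
where $H=H_\chi+\log D(g';q')+\log D(g'';q'')$. For $b\notin\Q$,
\begin{equation}\label{H}
H(u)=\log F^+(g';\sigma',\tau')+\log F^+(g'';\sigma'',\tau''),
\end{equation}
with each term given by the series \eqref{logF}.

\paragraph{The Chern--Simons integral.}
For weights $\nu,\nu'$ define
\[
J(\nu,\nu')=\int_{\mathfrak h}du\;e^{\frac{\pi iK(u)}{2\sigma\tau}}A_\nu(-u/\tau)A_{\nu'}(-u/\sigma).
\]
The Gram determinant of $K/2$ on $Q^\vee$ is $n_\Lambda=|\Lambda_w/\Lambda|$. Gaussian integration therefore gives
\begin{gather}
J(\nu,\nu')=|W|\,n_\Lambda^{-1/2}(i\sigma\tau)^{\ell/2}\,e^{2\pi i\sigma'\langle\nu,\nu\rangle+2\pi i\sigma''\langle\nu',\nu'\rangle}\,S(\nu,\nu'),\label{J}\\
S(\nu,\nu')=\sum_{w\in W}\sgn(w)\,e^{-4\pi i\langle w\nu,\nu'\rangle},\nonumber
\end{gather}
with the principal square root of $i\sigma\tau$. By \eqref{dual}, $S$ is anti-invariant under $W\ltimes\Lambda$ in each argument. As there is only one orbit of weights off the walls,
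\begin{equation}\label{S}
S(\nu,\nu')=\epsilon(\nu)\,\epsilon(\nu')\,S(\delta,\delta).
\end{equation}

To evaluate $S(\delta,\delta)$, regard $\epsilon$ as a function on the finite group $\Lambda_w/\Lambda$. Its Fourier transform for the non-degenerate pairing $e^{-4\pi i\langle\nu,\nu'\rangle}$ is $S(\delta,\cdot\,)=S(\delta,\delta)\,\epsilon$. Parseval's identity gives $|S(\delta,\delta)|^2=n_\Lambda$. Weyl's denominator formula gives $S(\delta,\delta)=\prod_{\alpha>0}\big(-2i\sin2\pi\langle\alpha,\delta\rangle\big)$, and $0<2\langle\alpha,\delta\rangle<1$. Thus $S(\delta,\delta)=(-i)^{n_+}n_\Lambda^{1/2}$, the familiar value of the affine $S$-matrix at level zero.

We next use the strange formula $\langle\delta,\delta\rangle=d/24$. In the region \eqref{limit} we also have $(i\sigma\tau)^{1/2}=e^{-\pi i/4}(-i\sigma)^{1/2}(-i\tau)^{1/2}$. The constant prefactor of \eqref{Zloc}, multiplied by $J(\delta,\delta)$, is then
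\[
\exp\Big[\cP_\chi-\frac{\pi id}{12}\Big(\sigma+\tau+\frac1\sigma+\frac1\tau+\frac\sigma\tau+\frac\tau\sigma+3\Big)\Big]=e^{\cP}.
\]
The last step holds because the gauginos contribute $-\pi id\,\Omega(\sigma\tau+\sigma+\tau)/12\sigma\tau$ to \eqref{P}. In the central chamber we have obtained the exact identity
\begin{equation}\label{exact}
\mathcal Z(u)\,du=e^{\cP}e^{H(u)}\,d\mu(u),\qquad
d\mu=\frac{e^{\pi iK(u)/2\sigma\tau}A_\delta(-u/\tau)A_\delta(-u/\sigma)}{J(\delta,\delta)}\,du .
\end{equation}
Finally, \eqref{J} and \eqref{S} show that the integral of $\chi_\lambda(g')\chi_{\lambda'}(g'')$ against $\mu$ is $\mathcal L_{\sigma'}(\chi_\lambda)\mathcal L_{\sigma''}(\chi_{\lambda'})$. For any finite combinations of characters $f_1,f_2$ we therefore have
\begin{equation}\label{fact}
\int_{\mathfrak h}f_1(g')f_2(g'')\,d\mu=\mathcal L_{\sigma'}(f_1)\,\mathcal L_{\sigma''}(f_2).
\end{equation}
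This is the key identity. By \eqref{Cs}, each factor on the right is the gauge projection of a four-dimensional index. Inserting \eqref{H} gives \eqref{intro} formally, and it remains to control the errors.

\paragraph{Expansion in levels.}
Expand $H$ in $q'$ and $q''$, assign level $m_\tau s$ to $q'^s$ and $m_\sigma s'$ to $q''^{s'}$, and write
\[
H=\sum_{\xi>0}H_\xi,\qquad e^H=\sum_{\xi\ge0}E_\xi .
\]
Each $H_\xi$ is a finite sum, defined for all $u\in\mathfrak h$, and each $E_\xi$ is a polynomial in the $H_{\xi'}$ with $\xi'\le\xi$. For $b\notin\Q$, equations \eqref{H}, \eqref{fact} and \eqref{Cs} give
\begin{equation}\label{TE}
\int_{\mathfrak h}E_\xi\,d\mu=T_\xi .
\end{equation}

For $b\in\Q$, expand $(1-e^{2\pi it})^{-1}$ in $\varphi$ as a geometric series in each half-plane. With $\vartheta=r_I/2$, the $k$-th term has residues of order $q'^{\,n(k+\vartheta)}$ at $t=-n/\tau$ and $q''^{\,n'(k+\vartheta)}$ at $t=-n'/\sigma$. The same holds in the lower half-plane with $1-\vartheta$ in place of $\vartheta$. If two poles collide, then $n/\tau=n'/\sigma$, so their residues have the same level. Their sum is an integral over a small fixed circle and is holomorphic in $\sigma$ near $b\tau$.

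Keeping the assignment of levels fixed, it follows that $H_\xi$, $E_\xi$ and the Gaussian integral $\int E_\xi\,d\mu$ are holomorphic near $\sigma=b\tau$. Away from that point the integral equals the sum \eqref{T}. So the limit defining $T_\xi$ exists, and \eqref{TE} holds for rational $b$ as well.

\paragraph{Size of the terms.}
Set $L=C$ if $b\notin\Q$, and $L=C\log(1/\beta)$ if $b\in\Q$. We claim that for small $\beta$, all $\xi>0$ and all real $u$,
\begin{align}
|H_\xi(u)|,\ |E_\xi(u)|&\le\exp\Big(-\frac\xi\beta+\frac{C\xi|u|}\beta+L\xi\Big),\label{bE}\\
|T_\xi|&\le\exp\Big(-\frac\xi\beta+L\xi+C\xi^2\Big),\label{bT}
\end{align}
and that the term $C\xi^2$ is absent if $b$ is real. We use repeatedly that positive levels are bounded away from zero, so polynomial factors in $\xi$ can be absorbed in $e^{C\xi}$.

\emph{The bound on $H_\xi$.} It consists of $O(\xi)$ terms of \eqref{logF}, each with $n\le C\xi$. For $b\notin\Q$, such a term has a power of $q'$ or $q''$ of modulus $e^{-\xi/\beta}$, a character bounded by $Ce^{Cn|u|/\beta}$, and a coefficient bounded by $e^{Cn}$ by admissibility. This proves the bound.

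For $b\in\Q$, vary $\sigma$ at fixed $\tau$ over the disc
\begin{equation}\label{disc}
|\sigma/\tau-b|\le\gamma\beta/\xi .
\end{equation}
For small $\gamma$, the denominators $1-p'^n$ and $1-p''^n$ with $n\le C\xi$ can vanish only at the center. On the boundary circle their inverses are at most $C\xi/\beta$, and the exponentials change by factors $e^{O(1+|u|)}$. The maximum principle gives the bound. In both cases it applies term by term, with colliding residues counted as one term. This justifies the rearrangement into levels for small $|u|$.

\emph{The bound on $E_\xi$.} For every $\zeta>0$ we have the majorant
\[
\sum_\xi|E_\xi|\zeta^\xi\le\exp\Big(\sum_{\xi>0}|H_\xi|\zeta^\xi\Big).
\]
Choose $C_0$ with $\sum_{\xi>0}e^{-C_0\xi}\le1$, and take $\log\zeta=(1-C|u|)/\beta-L-C_0$. The right side is then at most $e$, and \eqref{bE} follows after enlarging $L$.

\emph{The bound on $T_\xi$.} Let $\varsigma$ lie in a bounded set. Suppose that $|1-e^{2\pi in\varsigma}|^{-1}\le Me^{Cn}$ for $n\le s/s_*$, with $M\ge1$. For $0<t\le s$, the coefficient of $q^t$ in \eqref{logF} is then at most $Me^{Ct}$ on $G$. For $\zeta$ below a fixed $\zeta_0$ we have $\sum_{t\in\cS\setminus0}e^{Ct}\zeta^t\le\zeta^{s_*/2}$. The same majorant gives
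\[
\sup_G|F^+_s(\,\cdot\,;\varsigma)|\le\zeta^{-s}\exp(M\zeta^{s_*/2}).
\]
By orthonormality this bounds the coefficient of each character in $F_s^+$. There are polynomially many of them, all with $|\lambda|\le Cs$. From \eqref{Ldef} we get
\begin{equation}\label{bC}
|\cC^+_s(\varsigma)|\le\zeta^{-s}\exp\Big(M\zeta^{s_*/2}+Cs+Cs^2\max(0,-\Im\varsigma)\Big).
\end{equation}
For $b\notin\Q$, take $M=1$, $\zeta=\zeta_0$ and $\varsigma=\sigma',\sigma''$. This gives \eqref{bT}, without the quadratic term when $b$ is real. For $b\in\Q$, use the boundary of \eqref{disc} with $M=C\xi/\beta$ and $\zeta=\beta^{2/s_*}$. There $M\zeta^{s_*/2}$ and $s^2|\Im\varsigma|$ are $O(\xi)$. The maximum principle gives \eqref{bT} without the quadratic term.

\paragraph{Truncation.}
Put $u=\beta v$. Since $J(\delta,\delta)$ is a nonzero constant times $\beta^\ell$, we have $|d\mu|\le Ce^{-\gamma_0|v|^2}dv$ for some $\gamma_0>0$. Fix a ball $B=\{|u|\le\varrho\}$ inside the central chamber, whose $Z_0$-translates are disjoint and with $C\varrho\le\frac14$ in \eqref{bE}. For small $\beta$ we have $L\le1/4\beta$. Then $|E_\xi|\le e^{-\xi/2\beta}$ on $B$, and
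\begin{equation}\label{tail}
\sum_{\xi>\kappa/\beta}e^{-\xi/2\beta}\le e^{-\kappa/4\beta^2}\sum_\xi e^{-\xi/4\beta}=O(e^{-\kappa/4\beta^2}).
\end{equation}
We can therefore drop the levels $\xi>\kappa/\beta$ from $\int_Be^Hd\mu$.

The remaining levels can be integrated over all of $\mathfrak h$. Indeed, outside $B$ we have $|v|\ge\varrho/\beta$, so for $\xi\le\kappa/\beta$,
\[
\frac{C\xi|u|}\beta\le\frac{C\kappa}\varrho|v|^2\le\frac{\gamma_0}2|v|^2
\]
if $\kappa$ is small. By \eqref{bE}, the added region contributes at most $C\int_{|v|\ge\varrho/\beta}e^{-\gamma_0|v|^2/2}dv$. Using \eqref{exact} and \eqref{TE}, we conclude that
\begin{equation}\label{local}
\int_B\mathcal Z\,du=e^{\cP}\Big[\sum_{\xi\le\kappa/\beta}T_\xi+O(e^{-\gamma/\beta^2})\Big].
\end{equation}
Each $Z_0$-translate of $B$ gives the same contribution.

Decrease $\kappa$ so that $C\kappa\le\frac14$ in \eqref{bT}. Then $|T_\xi|\le e^{-\xi/2\beta}$ for $\xi\le\kappa/\beta$. The levels between $4\xi_0$ and $\kappa/\beta$ contribute $O(e^{-\xi_0/\beta})$, and the finitely many levels in $[\xi_0,4\xi_0]$ are bounded by \eqref{bT}. This proves (a).

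For real $b$, the inequality $|T_\xi|\le e^{-\xi/2\beta}$ holds at all levels, and \eqref{tail} proves (b).

In case (c) we have $\Im\sigma'>0$. For small $\kappa$ and $\beta$, \eqref{bC} gives $|\cC_s^+(\sigma')q'^s|\le e^{-m_\tau s/2\beta}$ for all $s$, and $|\cC^+_{s'}(\sigma'')q''^{s'}|\le e^{-m_\sigma s'/2\beta}$ for $m_\sigma s'\le\kappa/\beta$. The expression in (c) differs from the sum in \eqref{main} only by products of such terms with level above $\kappa/\beta$. They are bounded as in \eqref{tail}, which proves (c).

\paragraph{Non-central holonomies.}
We use the following form of the standard estimate \cite{Rains,CCMM2}. For fixed $0<\vartheta<1$, uniformly in real $x$,
\begin{equation}\label{unif}
\log\tilde\Gamma(x+\vartheta(\sigma+\tau))=-\frac{\pi i}{3\sigma\tau}\bar B_3(x)+O(1/\beta).
\end{equation}
To see this, write \eqref{gamma} as $\sum_{n\ne0}e^{2\pi inx}h(n)/n$ and put $h_0(n)=1/\big((2\pi in)^2\sigma\tau\big)$. Then $|h(n)-h_0(n)|\le C/(\beta|n|)$. For $\beta|n|\le1$ this follows by Laurent expansion in $\beta n$. For $\beta|n|\ge1$ it follows from the exponential decay of $h$. Summing over $n$ and using $\sum_{n\ne0}e^{2\pi inx}/(2\pi in)^3=-\bar B_3(x)/6$ gives \eqref{unif}.

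The vector multiplet is bounded by $e^{C/\beta}$, because $\prod_{n\geq1}(1+|q|^n)\le e^{1/(1-|q|)}$. Moreover $V(0)=\frac18(\Tr R^3-\Tr R)$, so $\cP=-\pi iV(0)/3\sigma\tau+O(1/\beta)$. Hence on all of $T$,
\[
|\mathcal Z(u)e^{-\cP}|\le\exp\Big(-\frac\pi3\Big|\Re\frac i{\sigma\tau}\Big|\big(V(0)-V(u)\big)+\frac C\beta\Big).
\]
By \eqref{dom} and compactness, this is $O(e^{-\gamma/\beta^2})$ outside $Z_0+B$. Together with \eqref{local}, this proves the theorem. \qed

\subsection{The first correction}

Let $s_1$ be the least positive $s$ for which $\cC_s^\eta$ is not identically zero. It is the lowest value of $J_2+R/2$ that contributes to the index, apart from zero. The terms with $0<s+s'\le s_1$ in \eqref{main} are
\begin{equation}\label{first}
\cC_{s_1}^{-\eta}\Big(\frac{\eta\sigma}\tau\Big)e^{-2\pi is_1/\tau}+\cC_{s_1}^{-\eta}\Big(\frac{\eta\tau}\sigma\Big)e^{-2\pi is_1/\sigma}.
\end{equation}
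For example, a gauge-invariant chiral scalar of R-charge $r$ contributes $e^{2\pi i\Delta}/(1-p)$ at order $q^{r/2}$, with $\Delta=r\Omega/2$. Its contribution to \eqref{first} is
\begin{equation}\label{limitform}
\frac{e^{2\pi i\eta\Delta/\tau}}{1-e^{2\pi i\eta\sigma/\tau}}+\frac{e^{2\pi i\eta\Delta/\sigma}}{1-e^{2\pi i\eta\tau/\sigma}}
\;\xrightarrow{\ \sigma\to\tau\ }\;\Big(1-\frac\Delta\tau+\frac\eta{2\pi i}\Big)e^{2\pi i\eta\Delta/\tau}.
\end{equation}
In general, expanding \eqref{T} around $\sigma=\tau$ shows that $T_\xi$ is $e^{-2\pi i(s+s')/\tau}$ times a polynomial in $1/\tau$.

\section{$\mathcal N=1$ examples}
\label{sec:N1}

We now verify \eqref{dom} in two classes of theories. Near $u=0$, the anomaly conditions give exactly $V(u)=V(0)-\frac32K(u)$. By compactness, \eqref{dom} is therefore an open condition on anomaly-free trial R-charges. The results below remain valid for small real flavor or baryonic deformations.

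\subsection{Vector-like matter}

Suppose that the weights at each value of $r_I$ are symmetric under $\rho\to-\rho$, and that all gauge-charged fields have $r_I<1$. Then \eqref{dom} holds. This is the mechanism behind the dominance results of \cite{Honda,Ard,CCMM2}, and we include the short argument.

For $0<\vartheta<\frac12$ put $f(x)=\bar B_3(\vartheta+x)+\bar B_3(\vartheta-x)$, an even periodic function. Its derivative is $3\bar B_2(\vartheta+x)-3\bar B_2(\vartheta-x)$, and $\bar B_2(y)$ decreases strictly with the distance from $y$ to $\Z$. For $0<x<\frac12$, both $\vartheta+x$ and $1-\vartheta-x$ exceed $|\vartheta-x|$, so $f'(x)<0$. Thus $f$ is maximal exactly at the integers. Up to a constant, $V$ is a sum of terms $\frac12f(\rho(u))$, and \eqref{dom} follows.

The theorem thus applies to all Lagrangian $\mathcal N=2$ SCFTs with semisimple gauge group. Among the models of \cite{AFS}, it also applies to the electric SQCD theories, Laufer's theory, the Argyres--Douglas Lagrangians and the toric phase of $\mathbb C^3/\Z_2\times\Z_2$.

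\subsection{Abelian orbifolds of $\mathbb C^3$}

These quivers are chiral in general. The $SU(N)$ nodes are labeled by the characters $v$ of a finite abelian subgroup of $SU(3)$. The fields have $r=\frac23$ and join $v$ to $v+e_k$ for $k=1,2,3$, where $e_1+e_2+e_3=0$. The triangles $v\to v+e_1\to v+e_1+e_2\to v$ use each arrow exactly once. Up to a constant from singlets,
\[
V=\frac1N\sum_v\sum_{i,j,k=1}^N\big[\bar B_3(x_1)+\bar B_3(x_2)+\bar B_3(x_3)\big],
\]
where $x_1,x_2,x_3\in[0,1)$ are the fractional parts of $\rho(u)+\frac13$ along the three sides.

The sum $x_1+x_2+x_3$ is $0$, $1$ or $2$. In these cases the bracket equals, respectively,
\[
0,\qquad 3x_1x_2x_3,\qquad -3(1-x_1)(1-x_2)(1-x_3).
\]
By the arithmetic--geometric mean inequality it is at most $\frac19$, with equality only at $x_1=x_2=x_3=\frac13$. This proves \eqref{dom}, with $Z_0=\Z_N$.

\subsection{$SU(N_c)$ SQCD}

Let $N_f>N_c\ge3$, so that the quarks have $r=1-N_c/N_f$ and $Z_0$ is trivial. The functional $\mathcal L_\sigma$ annihilates all characters of nonzero $N_c$-ality. It follows that the only contribution with $0<s\le r$ comes from the product of a quark and an antiquark. By \eqref{macd}, $\mathcal L_\sigma(1+\chi_{\rm adj})=1-p$. Therefore
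\[
\cC_r^\eta(\sigma)\,q^r=N_f^2\,\frac{e^{2\pi i\Delta_M}}{1-p},\qquad\Delta_M=r\,\Omega .
\]
At $\sigma=\tau$, equation \eqref{limitform} gives
\begin{equation}
\I_\eta=e^{\cP}\Big[1+N_f^2\Big(1-\frac{\Delta_M}\tau+\frac\eta{2\pi i}\Big)e^{2\pi i\eta\Delta_M/\tau}+\cdots\Big],
\end{equation}
where the dots are exponentially smaller. The leading correction counts the mesons. The integrand has larger corrections, linear in the quark letters, but the CS integral removes them.

\section{$\mathcal N=4$ examples}
\label{sec:N4}

Take $G$ simple, of any type, and $r_I=\frac23$. Then $Z_0$ is the center $Z(G)$. Since $\mathcal L_\sigma(\chi_{\rm adj})=-p$, we find
\[
s_1=\frac13,\qquad\cC^\eta_{1/3}(\sigma)\,q^{1/3}=-\frac{3p\,e^{2\pi i\Delta}}{1-p},\qquad\Delta=\frac\Omega3 .
\]
This counts the traces of a gaugino times a scalar, and their derivatives. Write $-p/(1-p)=1-1/(1-p)$ and use \eqref{limitform}. At $\sigma=\tau$ we obtain, for some $k$,
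\begin{equation}\label{N4}
\I_\eta=|Z(G)|\,e^{-\pi id\,\Delta^3/\tau^2}\Big[1+3\Big(1+\frac\Delta\tau-\frac\eta{2\pi i}\Big)e^{2\pi i\eta\Delta/\tau}+O\big(\tau^{-k}e^{4\pi i\eta\Delta/\tau}\big)\Big].
\end{equation}
The first correction is the same for all simple groups, classical or exceptional. For $SU(N)$ it agrees with the expansion of \cite[Eq.~(1.7)]{Mam}, which was obtained from a single Bethe solution.

Formula \eqref{intro} also accounts for the structure noticed in \cite{Mam}. The $N=\infty$ index of the $SU(N)$ theory is \cite{KMMR}
\[
\prod_{a=1}^3\frac1{\tilde\Gamma(\Delta_a)}\prod_{k\ge1}\frac1{1-y_a^k}.
\]
As a check, insert it in both factors of \eqref{intro} and let $\sigma\to\tau$. By \eqref{three}, the two sets of Gamma functions recombine into the Gamma functions of the inverse $U(1)$ index at $(\tau,\tau)$. The remaining product occurs once in each factor, at the same transformed fugacities. This is the squared graviton denominator found in \cite{Mam}.

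\section{Open questions}
\label{sec:open}

The main limitation is the condition \eqref{dom}. We have not decided it for general chiral theories or for charged fields with $r_I\ge1$. This includes the dP$_4$ quiver and the non-toric phase of $\mathbb C^3/\Z_2\times\Z_2$ studied in \cite{AFS}. In those cases we have determined only the contribution of the central holonomies. We have also kept the trial R-charges real, and excluded a measure-zero set of irrational ratios $\sigma/\tau$.

For non-real $\sigma/\tau$, one factor of \eqref{intro} is controlled only as a truncated series. It would be interesting to resum it, and to understand the terms of order $e^{-\gamma/|\tau|^2}$, where other saddles can contribute. At $\sigma=\tau$ we expect the convergent sum $|Z_0|e^{\cP}\sum_\xi T_\xi$ to equal the contribution of the Bethe solution of \cite{EFK}, but we have not proved this.

Finally, the right side of \eqref{main} involves only the index, the anomalies and the order of the one-form symmetry $Z_0$. It can therefore be tested in non-Lagrangian theories. One may also look for its analogue near the other roots of unity considered in \cite{AM}.

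\end{document}
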